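\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\title[Schubert Eisenstein series via Cauchy's formula]{Schubert Eisenstein series and Poisson summation via Cauchy's formula}
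\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F55, 11M36}
\keywords{Schubert Eisenstein series, Poisson summation, degenerate Eisenstein series}

\begin{document}

\begin{abstract}
Choie and Getz proved a Poisson summation formula for certain varieties lying over Schubert varieties. From it they deduced a meromorphic continuation in one variable and a functional equation for Schubert Eisenstein series. Over number fields both results assume a conjecture on poles. We derive both from one Cauchy integral formula, which is checked on constant terms using Tate's thesis. We also prove the conjecture for all root systems, so the results become unconditional. An example shows that our half-plane of continuation cannot be enlarged.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give short proofs of the two main theorems of Choie and Getz \cite{CG}: the functional equation of generalized Schubert Eisenstein series (Theorem \ref{thm:ES}) and the Poisson summation formula (Theorem \ref{thm:PS}). We do so without the conjectures assumed in loc.~cit. We first state the results and then describe the method.

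\subsection{Schubert Eisenstein series}
Let $F$ be a global field with adeles $\A$, and let $G$ be a split, semisimple, simply connected $F$-group. Let $T\le B\le P<P'\le G$ be a split maximal torus, a Borel subgroup and two parabolic subgroups, with $P$ maximal in $P'$. Write $M<M'$ for the Levi subgroups containing $T$, and $P^*$ for the other parabolic subgroup inside $P'$ with Levi subgroup $M$. Let $\beta_0,\dots,\beta_k$ be the simple roots that are not roots of $M$, where $\beta_0$ is a root of $M'$. We identify $M^{\mathrm{ab}}$ with the torus
$$
A=\Big\{m=\prod_{i=0}^k\beta_i^\vee(m_i)\Big\}\cong\GG_m^{k+1},
$$
and put $|m|^s=\prod_i|m_i|^{s_i}$. Fix a subgroup $A_{\GG_m}<\A^\times$ that maps isomorphically onto $|\A^\times|$; for a number field take the diagonal $\RR_{>0}$. For a character $\chi=(\chi_i)$ of $(A_{\GG_m}F^\times\bs\A^\times)^{k+1}$ put $\chi_s=\chi|\cdot|^s$.

Let $Y\subseteq G$ be a reduced subscheme with $P'Y=Y$, and let $Y_P$ and $Y_{P^*}$ be its images in $P^\der\bs G$ and $P^{*\der}\bs G$. The definitions of the Schwartz space $\cS(Y_{P,P'}(\A))$ and of the Fourier transform $f\mapsto f^*:=\mathcal F_{P|P^*}(f)$ are recalled in \S\ref{sec:S}. Put
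\begin{equation}\label{Mellin}
f_{\chi_s}(g)=\int_{A(\A)}\delta_P^{1/2}(m)\chi_s(m)f(m^{-1}g)\,dm,
\end{equation}
and define $f^*_{\chi_s}$ in the same way from $\delta_{P^*}$ and $f^*$. The \textbf{generalized Schubert Eisenstein series} of \cite{CG}, which extend those of Bump and Choie \cite{BC}, are
$$
E_{Y_P}(f_{\chi_s})=\sum_{x\in P(F)\bs Y(F)}f_{\chi_s}(x),\qquad
E^*_{Y_{P^*}}(f^*_{\chi_s})=\sum_{x\in P^*(F)\bs Y(F)}f^*_{\chi_s}(x).
$$

Let $K<G(\A)$ be the standard maximal compact subgroup. Let $\phi_s$ be the function on $G(\A)$ equal to $\delta_P^{1/2}(m)|m|^s$ on $P^\der(\A)mK$, and let $\phi_s^*$ be its analogue for $P^*$. Put $c_0=\langle\rho_P,\beta_0^\vee\rangle$, where $\rho_P$ is the half-sum of the roots in the unipotent radical $N_P$. Given large real numbers $\sigma_1,\dots,\sigma_k$, let $r\le\infty$ be maximal such that
\begin{equation}\label{r}
\sum_{x\in P^*(F)\bs Y(F)}\phi^*_\sigma(x)<\infty\qquad\text{whenever }-r<\sigma_0<-c_0 .
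\end{equation}
Godement's criterion gives $r\ge C^{-1}\min_{i\ge1}\sigma_i$ for a constant $C$ (see \S\ref{ssec:facts}).

\begin{thm}\label{thm:ES}
Let $f\in\cS(Y_{P,P'}(\A))$ and fix $s_1,\dots,s_k$ with $\sigma_i=\re s_i$ sufficiently large. The series $E_{Y_P}(f_{\chi_s})$ converges absolutely for $\re s_0>c_0$, and $E^*_{Y_{P^*}}(f^*_{\chi_s})$ converges absolutely for $-r<\re s_0<-c_0$. Both continue meromorphically to $\re s_0>-r$, and
$$
E_{Y_P}(f_{\chi_s})=E^*_{Y_{P^*}}(f^*_{\chi_s}).
$$
\end{thm}

\begin{rem}
Any prescribed right half-plane in $s_0$ is thus reached once $\re s_1,\dots,\re s_k$ are large enough. This is the sense in which \cite[Theorem 1.1]{CG} has to be read. The proof given there arrives at the whole $s_0$-plane by taking the series for $P^*$ to converge for all sufficiently negative $\re s_0$. That is the case $r=\infty$, where Theorem \ref{thm:ES} also gives the whole plane. For general $Y$, continuation to the whole plane with $s_1,\dots,s_k$ fixed is false: Appendix \ref{app} exhibits a non-polar singularity on the line $\re s_0=-r$.
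\end{rem}

\subsection{The Poisson summation formula}
Put $H=M'^{\der}$, $Q=P\cap H$ and $Q^*=P^*\cap H$. The letter $\eta$ always denotes a character of $A_{\GG_m}F^\times\bs\A^\times$, and $\eta_z=\eta|\cdot|^z$. The \textbf{partial Mellin transform} of $f$ is
\begin{equation}\label{partial}
f_{\eta_z}(g)=\int_{\A^\times}\delta_P^{1/2}(\beta_0^\vee(t))\,\eta_z(t)\,f(\beta_0^\vee(t)^{-1}g)\,d^\times t,
\end{equation}
and $f^*_{\eta_z}$ is defined similarly. We write
$$
E(g,\Phi)=\sum_{\gamma\in Q(F)\bs H(F)}\Phi(\gamma g),\qquad
E^*(g,\Phi^*)=\sum_{\gamma\in Q^*(F)\bs H(F)}\Phi^*(\gamma g).
$$
Thus $E(y,f_{\eta_z})$ is the degenerate Eisenstein series denoted $E(I,\iota_y^*(f)_{\eta_z})$ in \cite{CG}.

Let $\kappa_F$ be the constant for which Mellin inversion on $F^\times\bs\A^\times$ reads $\varphi(1)=\frac{1}{2\pi i\kappa_F}\sum_\eta\int\widehat\varphi(\eta_z)\,dz$. If $F$ is a function field with $q$ constants, then here and in the next theorem $z$ is taken modulo $2\pi i/\log q$.

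\begin{thm}\label{thm:PS}
For every $f\in\cS(Y_{P,P'}(\A))$ one has
$$
\sum_{x\in Y_P(F)}f(x)-\sum_{x\in Y_{P^*}(F)}f^*(x)
=\frac1{\kappa_F}\sum_{y\in P'^{\der}(F)\bs Y(F)}\ \sum_{\eta}\sum_{z_0}\Res_{z=z_0}E(y,f_{\eta_z}).
$$
All sums converge absolutely, and only finitely many pairs $(\eta,z_0)$ contribute.
\end{thm}

This is \cite[Theorems 1.2 and 5.2]{CG}. To obtain the symmetric form printed there, rewrite each residue with $\re z_0<0$, and half of each residue with $\re z_0=0$, by means of
$$
\Res_{z=z_0}E(y,f_{\eta_z})=-\Res_{z=-z_0}E^*(y,f^*_{\eta_{-z}}),
$$
which follows from Proposition \ref{prop:Cauchy}. Over a number field the finiteness assertion comes from the following result. For $P'=G$ it proves \cite[Conjectures 1.3 and 1.4]{CG}.

\begin{thm}\label{thm:poles}
Let $F$ be a number field. There is an integer $N\ge1$, depending only on the root system of $H$, such that if some $E(g,f_{\eta_z})$ has a pole at $z_0$, then $\eta^N=1$ and $z_0\in\frac1N\ZZ\cap[-c_0,c_0]$.
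\end{thm}

\subsection{Earlier work and the method}
The proof in \cite{CG} starts from Langlands' continuation of Eisenstein series and from bounds in vertical strips for $K$-finite data. It passes to general test functions by approximation and sums over $y$ to get the Poisson formula. The functional equation is then obtained by splitting a zeta integral and continuing the integrals of the residues. The appendix of \cite{CG} proposes to work with Eisenstein series directly, and names as an obstacle the need to sum infinitely many of them outside their domain of convergence.

We remove this obstacle with Proposition \ref{prop:Cauchy}. It expresses $E$ inside the critical strip as a Cauchy integral of $E$ and $E^*$ along two lines where these series converge absolutely. Such a formula can be summed over $y$ at once. To prove it we only have to compare constant terms, and these are computed by Tate integrals. We need neither a theorem on the order of growth of Eisenstein series nor an approximation argument, and the proof of Theorem \ref{thm:ES} involves no residues.

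Several ingredients are borrowed. The decomposition of the sums along $P'\bs Y$ is that of \cite{CG}. Deriving Poisson summation by a contour shift is due to Braverman and Kazhdan \cite{BK} and was refined by Getz and Liu \cite{GL}. The principle that an Eisenstein series is governed by its constant term goes back to Selberg and Langlands \cite{Lan}. Cases of Theorem \ref{thm:poles} were known: Hsu \cite{Hsu} verified the conjectures of \cite{CG} for classical groups and $G_2$ case by case, following Ikeda \cite{Ike}, and Hegde \cite{Heg} determined the poles of the spherical Eisenstein series in all types. See also \cite{HM}. Our uniform argument does not give the exact list of poles. It selects an extremal exponent in the manner of the Langlands classification and of Franke's filtration \cite{Fra}.

\subsection{Outline}
In \S\ref{sec:pre} we list the standard facts we use and prove a cancellation lemma. In \S\ref{sec:S} we recall the Schwartz space and prove one estimate. The Cauchy formula is established in \S\ref{sec:Cauchy}, and Theorems \ref{thm:ES} and \ref{thm:PS} are deduced in \S\ref{sec:proofs}. Theorem \ref{thm:poles} is proved in \S\ref{sec:poles}, independently of \S\ref{sec:proofs}. A reader who assumes \cite[Conjecture 1.4]{CG} may skip that section. We take only definitions from \cite{CG}.

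\section{Preliminaries}\label{sec:pre}

\subsection{Groups and measures}
The map $G\to P^\der\bs G$ has Zariski local sections, so $Y_P(F)=P^\der(F)\bs Y(F)$. Put $A'=\prod_{i\ge1}\beta_i^\vee(\GG_m)$. Then $P=P^\der\rtimes A$, $P'=P'^{\der}\rtimes A'$ and $P(F)\bs P'(F)=Q(F)\bs H(F)$. Hence, once representatives are chosen, every point of $Y_P(F)$ is uniquely of the form
\begin{equation}\label{cosets}
\beta_0^\vee(t)^{-1}\gamma y,\qquad t\in F^\times,\quad\gamma\in Q(F)\bs H(F),\quad y\in P'^{\der}(F)\bs Y(F).
\end{equation}
The same holds for $P^*$. Fix a nontrivial character $\psi$ of $F\bs\A$. Unipotent groups receive their measures from the self-dual measures, through Chevalley isomorphisms $u_\alpha$ of $\GG_a$ onto the root groups.

Let $T_H=T\cap H$, $B_H=B\cap H$ and $B_H^*=(B_H\cap M)N_{Q^*}$. Let $\Sigma$ be the set of roots in $N_Q$, let $\omega$ be the fundamental weight of $\beta_0$, and let $\rho_M$ be the half-sum of the positive roots of $M$. Denote by $W^M$ the set of elements of the Weyl group of $H$ that keep the positive roots of $M$ positive. For $w\in W^M$ put
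$$
B_w=w^{-1}B_Hw,\qquad\Sigma_w=\{\alpha\in\Sigma:w\alpha<0\}.
$$
The roots separating $B_H$ from $B_w$ are those of $\Sigma_w$, and the roots separating $B_H$ from $B_H^*$ are those of $\Sigma$. So each $B_w$ lies on a minimal gallery from $B_H$ to $B_H^*$, and $B_H^*$ is itself one of the $B_w$. For Borel subgroups $B',B''\ge T_H$ of $H$ put
$$
\cR_{B'|B''}\Psi(g)=\int_{(N_{B''}\cap N_{B'}^{\mathrm{op}})(\A)}\Psi(ug)\,du .
$$

\subsection{Standard facts}\label{ssec:facts}
Let $\varphi$ be a continuous function of moderate growth on $H(F)\bs H(\A)$. We say that it is \textbf{concentrated on the Borel} if, for every standard parabolic subgroup other than $B_H$ (including $H$), all right translates of its constant term are orthogonal to the cusp forms of the Levi subgroup. The same definition applies to Levi subgroups of $H$. We use the following facts.

\begin{enumerate}
\item[(F1)] (Godement; see \cite[II.1.5]{MW}.) The series $\sum_{\gamma\in P(F)\bs G(F)}\phi_\sigma(\gamma g)$ converges locally uniformly to a function of moderate growth if $\sigma-\rho_P$ is in the open positive chamber of $P$. The same is true for $P^*$. So there is a constant $C$ such that the series for $P$ converges when $\sigma_0>c_0$ and $\sigma_i>C$ for $i\ge1$, and the series for $P^*$ converges when $\sigma_0<-c_0$ and $\sigma_i>C|\sigma_0|$ for $i\ge 1$. For the corresponding series on $H$ only the condition on $\sigma_0$ is needed.

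\item[(F2)] (Langlands; see \cite[I.3.4]{MW}.) A function concentrated on the Borel is zero if its constant term along the Borel subgroup is zero.

\item[(F3)] Let $\Phi$ and $\Phi^*$ be smooth vectors in the representations of $H(\A)$ induced from the character $\eta_z\circ\omega$ of $Q(\A)$ and of $Q^*(\A)$. For $\re z>c_0$, respectively $\re z<-c_0$, the series $E(h,\Phi)$ and $E^*(h,\Phi^*)$ are concentrated on the Borel. Their constant terms along $B_H$ are
$$
\sum_{w\in W^M}\cR_{B_H|B_w}\Phi(w^{-1}h)\qquad\text{and}\qquad\sum_{w\in W^M}\cR_{B_H^*|B_w}\Phi^*(w^{-1}h).
$$
This is the usual unfolding along the Bruhat decomposition, which needs only absolute convergence; see \cite{BL} or \cite[\S2.4]{Lap}.

\item[(F4)] Let $S$ be a finite set of places containing the archimedean ones and those where $\xi$ or $\psi$ ramifies. The Hecke $L$-function $L^S(s,\xi)$ is meromorphic, with at most simple poles where $\xi|\cdot|^s$ is $1$ or $|\cdot|$. It grows polynomially in vertical strips away from these points, and
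$$
L^S(s,\xi)=L^S(1-s,\xi^{-1})\prod_{v\in S}\gamma(s,\xi_v,\psi_v)
$$
\cite{Tate}. The global intertwining operators between two opposite Borel subgroups of $\SL_2$ are, after continuation, inverse to each other \cite[\S3.7]{Bump}.
\end{enumerate}

\subsection{A cancellation lemma}
For $\alpha\in\Sigma$ put $n(\alpha)=\langle\omega,\alpha^\vee\rangle\ge1$ and $d(\alpha)=\langle\rho_M,\alpha^\vee\rangle\in\frac12\ZZ$. In the dual Lie algebra of $H$ let $\widehat{\mathfrak n}=\bigoplus_{\alpha\in\Sigma}\CC e_{\alpha^\vee}$, bigraded by $(n(\alpha),d(\alpha))$. Let $e=\sum e_{\beta^\vee}$, summed over the simple roots of $M$. It acts on $\widehat{\mathfrak n}$ with bidegree $(0,1)$ and lies in a principal $\mathfrak{sl}_2$ of $\widehat{\mathfrak m}$. The $j$th irreducible summand of $\widehat{\mathfrak n}$ under this $\mathfrak{sl}_2$ has bidegrees $(n_j,-d_j),\dots,(n_j,d_j)$ for some $n_j\geq 1$ and $d_j\ge0$. For a local or global quasi-character $\xi$ put
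$$
a(\xi)=\prod_jL(1+d_j,\xi^{n_j}),\qquad b(\xi)=\prod_jL(-d_j,\xi^{n_j}),\qquad \xi_\alpha=\xi^{n(\alpha)}|\cdot|^{-d(\alpha)}.
$$
The first two are $a_{P|P}$ and $a_{P|P^*}$ in \cite{CG}. A subscript $v$ or a superscript $S$ indicates local or partial $L$-functions. The next lemma holds for either kind.

\begin{lem}\label{lem:cancel}
For $w\in W^M$ the function
$$
a(\xi)\prod_{\alpha\in\Sigma_w}\frac{L(0,\xi_\alpha)}{L(1,\xi_\alpha)}
$$
is a product of factors $L(d,\xi^{n_j})$ with $d\in\frac12\ZZ$. It equals $b(\xi)$ if $\Sigma_w=\Sigma$.
\end{lem}

\begin{proof}
The $e_{\alpha^\vee}$ with $w\alpha>0$ span an $e$-stable subspace of $\widehat{\mathfrak n}$. The quotient $V$ is a bigraded $\CC[e]$-module with a basis indexed by $\Sigma_w$. Decompose it into homogeneous Jordan blocks. A block with bidegrees $(n,d'),\dots,(n,d'')$ contributes the telescoping product
$$
\prod_{d=d'}^{d''}\frac{L(-d,\xi^n)}{L(1-d,\xi^n)}=\frac{L(-d'',\xi^n)}{L(1-d',\xi^n)}.
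$$
The pairs $(n,d')$ are the bidegrees of $V/eV$. This is a quotient of $\widehat{\mathfrak n}/e\widehat{\mathfrak n}$, whose bidegrees are the $(n_j,-d_j)$. So the denominators form a subproduct of $a(\xi)$. If $V=\widehat{\mathfrak n}$ they form all of $a(\xi)$, and the numerators form $b(\xi)$.
\end{proof}

The case $\Sigma_w=\Sigma$ is a familiar computation, also made in \cite[\S3.4]{CG}.

\section{The Schwartz space}\label{sec:S}

\subsection{Definitions}
We follow \cite[\S3]{CG}. Let $v$ be a place. In this subsection $\chi$ is a quasi-character of $A(F_v)$ and $\xi=\chi\circ\beta_0^\vee$. We write $f_\chi$ for the local analogue of \eqref{Mellin}, and $\cR$ for the local intertwining integral over $N_{Q^*}(F_v)$.

The space $\cS_v$ consists of smooth functions $f$ on $P^\der(F_v)\bs G(F_v)$. One requires that $f_\chi$ converge absolutely for $\re\xi$ large, and that
$$
f_\chi(g)/a_v(\xi)\qquad\text{and}\qquad\cR f_\chi(g)/b_v(\xi)
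$$
be entire in $\chi$. If $v$ is nonarchimedean, $f$ is fixed by an open subgroup of $A(F_v)\times G(F_v)$, and the two quotients are Laurent polynomials on each component of the space of $\chi$. If $v$ is archimedean, the requirement is imposed on all derivatives $Df$ along $A(F_v)\times G(F_v)$. In addition, for $\re\chi$ and $g$ in compact sets, $(Df)_\chi(g)$ and $\cR(Df)_\chi(g)$ are bounded after multiplication by polynomials that cancel the poles of $a_v$ and $b_v$ respectively. Differentiation along $A(F_v)$ multiplies $f_\chi$ by polynomials in $\chi$, so these functions in fact decrease rapidly in $\chi$.

The \textbf{Fourier transform} $f^*$ is the function on $P^{*\der}(F_v)\bs G(F_v)$ characterized by
\begin{equation}\label{FT}
f^*_\chi=\mu_v(\xi)\,\cR f_\chi,\qquad \mu_v(\xi)=\prod_j\gamma(-d_j,\xi^{n_j},\psi_v);
\end{equation}
see \cite[Theorem 5.12]{GHL} and \cite[\S3.3]{CG}. We take this as the definition. It makes sense because $\mu_v(\xi)$ is an $\varepsilon$-factor times $a_v(\xi^{-1})/b_v(\xi)$. Hence $\mu_v(\xi)\cR f_\chi$ is holomorphic for $\re\xi<0$. It also decreases rapidly there (by Stirling's formula if $v$ is archimedean), so $f^*$ is obtained by Mellin inversion.

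The \textbf{basic function} has $f_\chi=a_v(\xi)\phi_{s,v}$ for $\chi=|\cdot|^s$, and $f_\chi=0$ for ramified $\chi$. If $\psi_v$ is unramified, the Gindikin--Karpelevich formula and Lemma \ref{lem:cancel} give
\begin{equation}\label{basic}
\cR f_\chi=b_v(\xi)\phi^*_{s,v},\qquad f^*_\chi=a_v(\xi^{-1})\phi^*_{s,v}.
\end{equation}

Let $\cS$ be the restricted tensor product of the $\cS_v$ with respect to the basic functions, completed at the archimedean places. Then $\cS(Y_{P,P'}(\A))$ is the space of restrictions of elements of $\cS$ to $Y_P(\A)$. Since $N_{Q^*}\le P'$, the restriction of $f^*$ to $Y_{P^*}(\A)$ depends only on the restriction of $f$. From now on we therefore take $f\in\cS$. Our local estimates each involve finitely many of the seminorms above, so it is enough to check them on pure tensors. We let $S$ be a finite set of places, containing the archimedean ones, outside which $f$ is basic and $F$, $\psi$ and the characters at hand are unramified.

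\subsection{A majorant}

\begin{lem}\label{lem:bound}
Let $f\in\cS$, let $\sigma\in\RR^{k+1}$, and let $A_1$ be a closed subgroup of $A(\A)$ with a Haar measure. If $\sigma_0>0$, then
$$
\int_{A_1}\delta_P^{1/2}(m)|m|^\sigma|f(m^{-1}g)|\,dm\ll\phi_\sigma(g)\qquad(g\in G(\A)).
$$
If $\sigma_0<0$, the same holds for $P^*$, $f^*$ and $\phi^*_\sigma$.
\end{lem}

\begin{proof}
Let $U$ be a compact symmetric neighborhood of $1$ in $A(\A)$ whose nonarchimedean components are $A(\OO_v)$. Put
$$
\tau(m)=\delta_P^{1/2}(m)|m|^\sigma\sup_{g\in K}|f(m^{-1}g)|,\qquad\tau^\sharp(m)=\sup_{u\in U}\tau(mu).
$$
We claim that $\tau^\sharp$ is integrable. For $v\in S$ the transform $f_{v,\chi}$ is holomorphic and rapidly decreasing in $\re\xi>0$. By Mellin inversion $\tau_v$ is bounded, for every $\sigma$ with $\sigma_0>0$. Moving $\sigma$ slightly gives $\tau_v(m)\ll\prod_i\max(|m_i|,|m_i|^{-1})^{-\epsilon}$. For $v\notin S$ the basic function is nonnegative and invariant under $A(\OO_v)\times G(\OO_v)$, so $\int\tau_v^\sharp=a_v(|\cdot|^{\sigma_0})$. The product of these numbers converges because $1+d_j+n_j\sigma_0>1$. This proves the claim.

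For $g\in P^\der(\A)m'K$ the integral in the lemma is at most $\phi_\sigma(g)\int_{A_1}\tau(mm'^{-1})\,dm$. Since $\tau(m)\le\vol(U)^{-1}\int_U\tau^\sharp(mu)\,du$, the last integral is at most
$$
\vol(U)^{-1}\vol_{A_1}(A_1\cap U^2)\,\|\tau^\sharp\|_1 .
$$
The proof for $f^*$ is the same, by \eqref{FT} and \eqref{basic}.
\end{proof}

\section{The Cauchy formula}\label{sec:Cauchy}

Fix $f\in\cS$ and $\eta$. In this section $(\Phi_z,\Phi_z^*)$ denotes either of the pairs
\begin{enumerate}
\item[(I)] $(f_{\chi_s},f^*_{\chi_s})$, where $\chi_0=\eta$ and $s=(z,s_1,\dots,s_k)$ with $s_1,\dots,s_k$ fixed;
\item[(II)] $(f_{\eta_z},f^*_{\eta_z})$.
\end{enumerate}
At each place, (II) is the integral of (I) over the unitary characters of $A'(F_v)$. The factors $a_v$, $b_v$ and $\mu_v$ do not involve these characters. So the local properties and identities of \S\ref{sec:S} carry over to (II).

\subsection{Intertwining operators}
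Fix a sufficiently divisible integer $N$, depending only on the root system of $H$. An \textbf{elementary function} is a finite product of factors $z-z_0$ and $1-e^{\ell(z-z_0)}$, with $\ell\in\RR^\times$ and $\re z_0\in\frac1N\ZZ$.

Consider a meromorphic family $\Psi_z$ of smooth functions on $G(\A)$, right invariant under $K^S$ and under fixed open subgroups at the nonarchimedean places of $S$. We call it \textbf{tame} if for each closed vertical strip there is an elementary function $p$, its \textbf{denominator}, with the following property. For every archimedean right derivative $D$, the function $p(z)D\Psi_z(g)$ is holomorphic and of polynomial growth on the strip, locally uniformly in $g$. By the definition of $\cS$,
\begin{equation}\label{start}
\Phi_z=a^S(\eta_z)\cdot(\text{a tame family}).
\end{equation}

\begin{lem}\label{lem:tame}
Let $w\in W^M$. The family $\cR_{B_H|B_w}\Phi_z$, defined for $\re z>c_0$, continues to a tame family. For $\re z<-c_0$ the continuation equals $\cR_{B_H^*|B_w}\Phi_z^*$.
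\end{lem}

\begin{proof}
Write $\xi=\eta_z$ and $\lambda=(\xi\circ\omega)|\cdot|^{-\rho_M}$, so that $\lambda\circ\alpha^\vee=\xi_\alpha$. On the left, $\Phi_z$ is invariant under $N_{P'}(\A)$ and transforms under $B_H(\A)$ by $\delta_{B_H}^{1/2}\lambda$. Along a minimal gallery, $\cR_{B_H|B_w}$ is the composite of the operators
$$
\cR_\alpha\Psi(g)=\int_{\A}\Psi(u_{-\alpha}(x)g)\,dx\qquad(\alpha\in\Sigma_w).
$$
Consider one step of the gallery, from $B'$ to $B''$ across $\alpha$. Let $\Psi_z$ be a tame family with the above equivariance for $B'$. We claim that
\begin{equation}\label{step}
\cR_\alpha\Psi_z=\frac{L^S(0,\xi_\alpha)}{L^S(1,\xi_\alpha)}\cdot(\text{a tame family}).
\end{equation}
The function $\cR_\alpha\Psi_z$ is left invariant under $(N_{B''}N_{P'})(\A)$. By the Iwasawa decomposition we may assume that the component $g^S$ of $g$ outside $S$ lies in $T(\A^S)$. The unramified computation on $\SL_2$ then gives
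$$
\cR_\alpha\Psi_z(g)=\frac{L^S(0,\xi_\alpha)}{L^S(1,\xi_\alpha)}\,|\alpha(g^S)|^{-1}\int_{F_S}\Psi_z(u_{-\alpha}(x)g)\,dx .
$$
We integrate over one $v\in S$ at a time. Choose a radial $\varrho\in C_c^\infty(F_v)$ equal to $1$ near $0$. In $\SL_2$ one has $u_{-\alpha}(t^{-1})=u_\alpha(t)\alpha^\vee(t)w_\alpha u_\alpha(t)$, where $w_\alpha=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. So the integral over $F_v$ is
$$
\int_{F_v}(1-\varrho(x^{-1}))\Psi_z(u_{-\alpha}(x)g)\,dx+\int_{F_v}\varrho(t)\Psi_z(w_\alpha u_\alpha(t)g)\,\xi_\alpha(t)\frac{dt}{|t|}.
$$
The first integral is over a compact set, so it is tame. The second is a Tate integral. If $v$ is nonarchimedean, its test function is constant on a neighborhood of $0$, uniformly in $z$ and locally uniformly in $g$. Summing a geometric series shows that the integral is tame, with the extra denominator $L_v(0,\xi_\alpha)^{-1}$. If $v$ is archimedean, expand $\Psi_z(w_\alpha u_\alpha(t)g)$ by Taylor's formula at $t=0$, to an order depending on the strip. The remainder gives a convergent integral. The Taylor terms give finitely many extra simple poles, at fixed points with $\re\xi_\alpha\in\frac12\ZZ$. Everything is bounded in terms of finitely many derivatives of $\Psi_z$, so the integral is again tame. This proves \eqref{step}.

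By \eqref{start}, \eqref{step} and Lemma \ref{lem:cancel}, the family $\cR_{B_H|B_w}\Phi_z$ is a tame family times a product of functions $L^S(d,\xi^{n_j})$. It is therefore tame, by (F4).

Next, (F4) gives $b^S(\xi)=a^S(\xi^{-1})\prod_{v\in S}\mu_v(\xi)$. In view of \eqref{FT} and \eqref{basic}, this says that $\Phi_z^*$ is the continuation of $\cR_{B_H|B_H^*}\Phi_z$. Hence
$$
\cR_{B_H^*|B_w}\Phi_z^*=\cR_{B_H^*|B_w}\,\cR_{B_w|B_H^*}\,\cR_{B_H|B_w}\Phi_z=\cR_{B_H|B_w}\Phi_z
$$
as meromorphic families. In the last step the rank one operators cancel in pairs, by (F4).
\end{proof}

\subsection{The formula}
Put $\Omega(u)=e^{u^2}/(2\pi iu)$, and write $\int_{(c)}$ for the integral upward along the whole line $\re u=c$.

\begin{prop}\label{prop:Cauchy}
Let $c,c^*>c_0$. There is an elementary function $p$, independent of $g\in G(\A)$, such that the holomorphic function
\begin{equation}\label{Cauchy}
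J(g,z)=\int_{(c)}\Omega(u-z)p(u)E(g,\Phi_u)\,du-\int_{(-c^*)}\Omega(u-z)p(u)E^*(g,\Phi_u^*)\,du
\end{equation}
on the strip $-c^*<\re z<c$ equals $p(z)E(g,\Phi_z)$ for $\re z>c_0$, and equals $p(z)E^*(g,\Phi_z^*)$ for $\re z<-c_0$. In particular $E(g,\Phi_z)$ and $E^*(g,\Phi_z^*)$ continue to the same meromorphic function on $\CC$.
\end{prop}

\begin{proof}
Let $p$ be a common denominator, on the closed strip, of the families in Lemma \ref{lem:tame}. Fix $g$ and $z$, and consider $J(hg,z)$ as a function of $h\in H(\A)$. By Lemma \ref{lem:bound} and (F1), the two Eisenstein series in \eqref{Cauchy} are bounded by a function of $h$ of moderate growth that does not depend on $u$. By (F3) and Fubini's theorem, $J(hg,z)$ is therefore concentrated on the Borel. By Lemma \ref{lem:tame} and Cauchy's integral formula, its constant term along $B_H$ is
\begin{multline}\label{CT}
\sum_{w\in W^M}\Big(\int_{(c)}-\int_{(-c^*)}\Big)\Omega(u-z)p(u)\,\cR_{B_H|B_w}\Phi_u(w^{-1}hg)\,du\\
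=p(z)\sum_{w\in W^M}\cR_{B_H|B_w}\Phi_z(w^{-1}hg).
\end{multline}
For $\re z>c_0$ this is the constant term of $p(z)E(hg,\Phi_z)$, and for $\re z<-c_0$ it is that of $p(z)E^*(hg,\Phi^*_z)$. Now apply (F2).
\end{proof}

\section{Proofs of Theorems \ref{thm:ES} and \ref{thm:PS}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ES}]
Apply Lemma \ref{lem:bound} with $A_1=A(\A)$. By (F1) and \eqref{r}, the two series converge absolutely in the stated ranges, with majorants independent of $\im s_0$. For the pair (I) they are
$$
\sum_{y\in P'(F)\bs Y(F)}E(y,\Phi_{s_0})\qquad\text{and}\qquad\sum_{y\in P'(F)\bs Y(F)}E^*(y,\Phi^*_{s_0}).
$$
Take $c>c_0$ and $c_0<c^*<r$. By \eqref{Cauchy}, the series $\sum_yJ(y,z)$ converges absolutely and locally uniformly on $-c^*<\re z<c$. So $p(z)^{-1}\sum_yJ(y,z)$ is meromorphic on this strip. By Proposition \ref{prop:Cauchy} it equals the first series for $\re z>c_0$ and the second for $\re z<-c_0$. Let $c^*$ tend to $r$.
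\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
The sums over $Y_P(F)$ and $Y_{P^*}(F)$ converge absolutely, by (F1) and Lemma \ref{lem:bound} with $A_1=A(F)$. Let $\Theta(y)$ and $\Theta^*(y)$ be their subsums over the points \eqref{cosets} with a given $y$.

The transforms $f_{\eta_z}$ and $f^*_{\eta_z}$ vanish unless $\eta$ has bounded conductor. Over a function field this leaves finitely many $\eta$, and for each of them the poles of $E(y,f_{\eta_z})$ are among the zeros of $p$. Over a number field we apply Theorem \ref{thm:poles}. In both cases all poles occur in a finite set of pairs $(\eta,z_0)$ that does not depend on $y$.

Fix $c_1>c_0$. Lemma \ref{lem:bound}, applied to the derivatives of $f$ along $A$, shows that on $\re z=c_1$ one has $f_{\eta_z}\ll\phi_\sigma$ for $\sigma_0=c_1$, with a constant that decreases rapidly in $\eta_z$. The same holds for $f^*_{\eta_z}$ on $\re z=-c_1$. We may therefore apply Mellin inversion to the sum over $t$ in \eqref{cosets} and then sum over $\gamma$. Since $E^*(y,f^*_{\eta_z})=E(y,f_{\eta_z})$, we get
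\begin{equation}\label{shift}
\Theta(y)-\Theta^*(y)=\frac1{2\pi i\kappa_F}\sum_\eta\Big(\int_{\re z=c_1}-\int_{\re z=-c_1}\Big)E(y,f_{\eta_z})\,dz .
\end{equation}

We evaluate each term by the residue theorem. Over a function field the horizontal segments cancel by periodicity. Over a number field, use Proposition \ref{prop:Cauchy} for the pair (II) with $c=c^*>c_1$. The Eisenstein series in \eqref{Cauchy} decrease rapidly in $u$, so $J(y,z)$ decreases rapidly on $|\re z|\le c_1$. The ordinates of the zeros of $p$ lie in finitely many arithmetic progressions. Hence $|p|$ is bounded below on a sequence of horizontal lines tending to infinity in each direction. On these lines $E=J/p$ tends to $0$, uniformly for $|\re z|\le c_1$. Thus in both cases
$$
\Theta(y)-\Theta^*(y)=\frac1{\kappa_F}\sum_\eta\sum_{z_0}\Res_{z=z_0}E(y,f_{\eta_z}).
$$

It remains to show that for each $(\eta,z_0)$ the residues are absolutely summable over $y$. Integrate $J(y,z)/p(z)$ over a small circle around $z_0$. By \eqref{Cauchy} the residue is $O(U(y)+U^*(y))$, uniformly in $y$, where
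$$
U(y)=\sum_{\gamma\in Q(F)\bs H(F)}\int_{\A^\times}\delta_P^{1/2}(\beta_0^\vee(t))|t|^c\,|f(\beta_0^\vee(t)^{-1}\gamma y)|\,d^\times t
$$
and $U^*(y)$ is its analogue for $P^*$, $f^*$ and $-c$. Apply Lemma \ref{lem:bound} with $A_1=\beta_0^\vee(\A^\times)A'(F)$, with $\sigma_0=c$, and with $\sigma_1,\dots,\sigma_k$ large. By \eqref{cosets} and (F1),
$$
\sum_{y\in P'^{\der}(F)\bs Y(F)}U(y)\ll\sum_{x\in P(F)\bs Y(F)}\phi_\sigma(x)<\infty .
$$
The same argument applies to $U^*$.
\end{proof}

\section{The poles of degenerate Eisenstein series}\label{sec:poles}

In this section $F$ is a number field. We use two more theorems of Langlands \cite{Lan}.
\begin{enumerate}
\item[(F5)] \cite[Lemma I.4.11]{MW} Consider an automorphic form that is concentrated on the Borel and has a unitary central character. Suppose that the real part of each of its normalized exponents along the Borel subgroup is a combination of all the simple roots with strictly negative coefficients. Then it is square integrable modulo the center.
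\item[(F6)] \cite[Theorem 7.2]{Art} An Eisenstein series formed from a flat $K$-finite section, induced from the discrete spectrum of a Levi subgroup, is holomorphic on the unitary axis.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
Let $z_0=\sigma+it$ be a pole of $E(g,\Phi_z)$, where $\Phi_z=f_{\eta_z}$. Then $|\sigma|\le c_0$, and $\sigma\in\frac1N\ZZ$ by Proposition \ref{prop:Cauchy}. Put $\xi=\eta_{it}$. If $\xi^N=1$, restriction to $A_{\GG_m}$ gives $t=0$, and we are done. We assume that $\xi^N\ne1$ and derive a contradiction.

If $\sigma\ge0$, then $\Phi_z$ is holomorphic at $z_0$, because $a^S(\eta_z)$ and the $a_v(\eta_z)$ are. If $\sigma<0$, then $\Phi_z^*$ is holomorphic at $z_0$, and the argument below applies to $E^*$, $B_H^*$ and $-\omega$ in place of $E$, $B_H$ and $\omega$. So suppose that $\sigma\ge0$. The leading Laurent coefficient of $h\mapsto E(hg,\Phi_z)$ has a nonzero projection to some type of $K_H=K\cap H(\A)$. We replace the section $\Phi_z(\cdot\,g)$ by its projection to this type. Then (F6) shows that $\sigma>0$.

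\emph{Step 1: the exponents.} The leading Laurent coefficient $\varphi$ is now a nonzero automorphic form on $H(\A)$. By \eqref{Cauchy} it is concentrated on the Borel. Choose a finite place $v$ at which $\varphi$ and $\xi$ are unramified and $\xi_v^N\ne1$. We may assume that $N$ is divisible by all nonzero integers $\langle w\omega-w'\omega,\alpha^\vee\rangle$, where $w,w'$ are in the Weyl group of $H$ and $\alpha$ is a root. Then
\begin{equation}\label{generic}
\xi_v\circ w\omega=\xi_v\circ w'\omega\quad\Longrightarrow\quad w\omega=w'\omega .
\end{equation}
At $z_0$, the term of \eqref{CT} indexed by $w\in W^M$ has the normalized exponent
$$
\lambda_w=(\xi\circ w\omega)|\cdot|^{x_w},\qquad x_w=\sigma\,w\omega-w\rho_M .
$$
By \eqref{generic} the $\lambda_w$ are distinct, so the leading coefficients of different terms cannot cancel. Hence $\varphi_{B_H}=\sum_{w\in\mathcal W}\varphi_w$ for some $\mathcal W\subseteq W^M$, where $\varphi_w\ne0$ has exponent $\lambda_w$. The set $\mathcal W$ is nonempty by (F2). It does not contain $1$, since that term is the holomorphic section itself.

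\emph{Step 2: an extremal exponent.} Fix a Weyl invariant inner product. Let $\nu_w$ be the point of the closed dominant chamber nearest to $x_w$. Then $x_w=\nu_w-\theta_w$, where $\theta_w$ is a nonnegative combination of simple roots, each orthogonal to $\nu_w$. Choose $w\in\mathcal W$ with $\|\nu_w\|$ maximal and, subject to this, with the set $I$ of simple roots occurring in $\theta_w$ minimal. Write $\nu=\nu_w$ and $\theta=\theta_w$. Let $P_I=M_IN_I$ be the standard parabolic subgroup of $H$ whose Levi subgroup has simple roots $I$, and let $W_I$ be the Weyl group of $M_I$.

Suppose that $w'\in\mathcal W$ and $\lambda_{w'}\in W_I\lambda_w$. Then $x_{w'}-\nu$ lies in the span of $I$, so
$$
(\nu_{w'},\nu)\ge(x_{w'},\nu)=\|\nu\|^2 .
$$
By maximality $\nu_{w'}=\nu$. By minimality $\theta_{w'}$ is then a combination of all the roots in $I$ with strictly positive coefficients.

\emph{Step 3: a square integrable form.} Choose $k_0\in K_H$ with $\varphi_w(k_0)\ne0$. The function
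$$
m\longmapsto\delta_{P_I}^{-1/2}(m)\,|m|^{-\nu}\,\varphi_{P_I}(mk_0)
$$
is an automorphic form on $M_I(\A)$ concentrated on the Borel. Its constant term along the Borel subgroup is a sum of terms with exponents $\lambda_{w'}|\cdot|^{-\nu}$, and the term for $w$ is nonzero. Each term is an eigenvector of the spherical Hecke algebra of $M_I(F_v)$. By the Satake isomorphism and \eqref{generic}, the eigenvalues for $w'$ and $w$ agree exactly when $\lambda_{w'}\in W_I\lambda_w$. Apply a Hecke operator that fixes these terms and kills the others. By (F2) the result is a nonzero Hecke eigenform with unitary central character. By Step 2 and (F5) it is square integrable modulo the center.

Its eigenvalue is therefore a $*$-character of the Hecke algebra. This means that its Satake parameter $(\xi_v\circ w\omega)|\cdot|_v^{-\theta}$ is carried to its conjugate inverse $(\xi_v\circ w\omega)|\cdot|_v^{\theta}$ by some $u\in W_I$. Thus $u\theta=-\theta$, and $uw\omega=w\omega$ by \eqref{generic}. It follows that $(\theta,w\omega)=0$.

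\emph{Step 4: the contradiction.} Since also $(\rho_M,\omega)=0$, the vector $\nu-\sigma w\omega=\theta-w\rho_M$ is orthogonal to $w\omega$. Hence
$$
\|\nu-\sigma w\omega\|^2=(\theta-w\rho_M,\nu)=-(w\rho_M,\nu)\le0,
$$
because $\nu$ is dominant and $2w\rho_M$ is a sum of positive roots. So $\sigma w\omega=\nu$ is dominant. As $\sigma>0$, this forces $w\omega=\omega$, that is, $w=1$. But $1\notin\mathcal W$.
\end{proof}

\appendix

\section{The half-plane in Theorem \ref{thm:ES} is optimal}\label{app}

Take $F=\QQ$ and $G=\SL_4$, with $P$ and $P'$ block upper triangular of types $(1,1,2)$ and $(2,2)$. The last two rows of a matrix identify $P'\bs G$ with the Grassmannian of planes in $4$-space. The planes on which the first coordinate vanishes form a copy of $\mathbb P^2$. Let $X\subset\mathbb P^2$ be an elliptic curve with $X(\QQ)\cong\ZZ$, such as $y^2+y=x^3-x$, and let $Y$ be its inverse image in $G$.

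Let $\Lambda$ be the completed Riemann zeta function. Let $f\in\cS$ be basic at every prime, with $f_\infty$ the inverse Mellin transform of $\Gamma_\RR(s_0+1)e^{s_1^2}\phi_{s,\infty}$. For $\chi=1$ we have $f_{\chi_s}=\Lambda(s_0+1)e^{s_1^2}\phi_s$, and
$$
\phi_s(\mathrm{diag}(t_1,t_2,*))=|t_1/t_2|^{(1+s_0)/2}\,|t_1t_2|^{2+s_1+s_0/2}.
$$
A point $x\in X(\QQ)$ is represented by $y=\mathrm{diag}(1,y')$ with $y'\in\SL_3(\ZZ)$. In the real Iwasawa decomposition of $y$ the upper left block is $\mathrm{diag}(1,\|x\|^{-1})$, where $\|x\|$ is the Euclidean height of $x$. So $E(y,\phi_s)$ is $\|x\|^{-2-s_1-s_0/2}$ times the classical Eisenstein series of $\SL_2(\ZZ)$, with parameter $(1+s_0)/2$, at the point $i\|x\|$. The Fourier expansion of that series gives
$$
e^{-s_1^2}E(y,f_{\chi_s})=\Lambda(s_0+1)\|x\|^{-s_1-3/2}+\Lambda(s_0)\|x\|^{-s_0-s_1-3/2}+O(e^{-\|x\|}).
$$
The error term is entire in $s$, and the bound is locally uniform. Put $Z(u)=\sum_{x\in X(\QQ)}\|x\|^{-u}$. Summing over $x$, we obtain
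$$
e^{-s_1^2}E_{Y_P}(f_{\chi_s})=\Lambda(s_0+1)Z(s_1+\tfrac32)+\Lambda(s_0)Z(s_0+s_1+\tfrac32)+(\text{an entire function}).
$$

If $x_1$ generates $X(\QQ)$, the N\'eron--Tate height gives $\log\|nx_1\|=\ell n^2+O(1)$ with $\ell>0$. Thus $Z(u)$ converges absolutely exactly for $\re u>0$, and $Z(u)\asymp u^{-1/2}$ as $u\to0^+$. Consequently, however large $\re s_1$ is, $E_{Y_P}(f_{\chi_s})$ is not meromorphic at $s_0=-s_1-\frac32$. The same computation shows that the series \eqref{r} is comparable to $Z(\sigma_0+\sigma_1+\frac32)$. So $r=\re s_1+\frac32$, and the singularity lies on the line $\re s_0=-r$.

\end{document}
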